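\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbf E}
\newcommand{\1}{\mathbf 1}

\title{Strategyproof kidney exchange below the ratio 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vertices of a graph are shared among hospitals, which may hide some of them from a central matching mechanism and match them privately. For an arbitrary number of hospitals, the best known strategyproof mechanism has approximation ratio 2, and it is an open problem whether this can be improved. We improve it in two settings, by small amounts that do not depend on the number of hospitals. In the standard model, the ratio is $2-c_m$ when each hospital owns at most $m$ vertices. If hidden vertices can only be matched with each other, the ratio is $2-c$ for hospitals of any size. The standard model with hospitals of unbounded size remains open.
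\end{abstract}

\section{Introduction}

An instance of {\em multi-hospital kidney exchange} has two ingredients:
\begin{itemize}
\item a graph $G$, whose vertices are patient--donor pairs and whose edges are the possible exchanges;
\item a partition $V_1,\dots,V_n$ of the vertices among $n$ hospitals.
\end{itemize}
Each hospital reports some of its vertices, and a {\em mechanism} selects a random matching of the reported graph. A hospital cares only about its own patients. One looks for a mechanism under which hiding vertices is never profitable, and whose matching is as large as possible.

This model goes back to Ashlagi and Roth \cite{AR} and to Ashlagi, Fischer, Kash and Procaccia \cite{AFKP}. The mechanism {\sc Mix-and-Match} of \cite{AFKP} splits the hospitals into two sides at random, and forbids exchanges between distinct hospitals of the same side. It is strategyproof and has approximation ratio 2. Caragiannis, Filos-Ratsikas and Procaccia \cite{CFP} obtained the ratio $3/2$ for two hospitals, and showed that no strategyproof mechanism has a ratio below $5/4$. These papers leave open whether 2 can be beaten for many hospitals.

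Our work is closest to \cite{AFKP}, from which we take the random bipartition and the serial tie-breaking. A bipartition discards about half of the edges, and the difficulty is to recover some of them: a hospital that can trade with its own side may hide vertices in order to change what its partners have left. We therefore evaluate what a hospital has left against a random sample which excludes all its prospective partners. Random sampling serves a similar purpose in auction design \cite{GHW}.

\medskip
{\bf Content.} The main result, Theorem \ref{th:main}, has two parts. The first is set in the model of \cite{AFKP,CFP}, and gives a ratio $2-c_m$ for any number of hospitals of size at most $m$. The second gives a ratio $2-c$, with $c$ an absolute constant, when a hospital cannot combine its hidden vertices with those that the mechanism leaves unmatched. The constants are very small and we have not optimized them.

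This falls short of a full solution, since the model of \cite{AFKP,CFP} with both the number and the size of the hospitals unbounded is not covered. Section \ref{sec:ex} shows why our second mechanism does not apply to it.

\medskip
{\bf Convention.} Graphs are finite and simple. We write $\nu(H)$ for the size of a maximum matching of $H$, $V(K)$ for the set of endpoints of an edge set $K$, and $P+i$ for $P\cup\{i\}$. Let $g$ be submodular on the subsets of $Q$, with $g(\emptyset)=0$, and let $T$ contain each element of $Q$ independently with probability $q$. Adding the elements one at a time gives
\begin{equation}\label{eq:sample}
\E\, g(T)\ge q\,g(Q).
\end{equation}
We use two classical results on a pair of matroids with the same ground set $E$ and rank functions $\rho_1,\rho_2$.
\begin{itemize}
\item (Edmonds \cite{Ed}.) The largest common independent set has size $\min_{A\subset E}[\rho_1(A)+\rho_2(E\setminus A)]$.
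\item (Kundu and Lawler \cite{KL}.) For any common independent sets $K'$ and $K''$, some common independent set spans $K'$ in the first matroid and $K''$ in the second.
\end{itemize}

\section{The exchange model}

Set $G_i=G[V_i]$ and $\nu_i=\nu(G_i)$. An edge is {\em external} if it joins two distinct hospitals. Suppose that hospital $i$ reports $V_i'\subset V_i$. The mechanism sees the subgraph induced by the reported vertices, and returns a matching $M$ of it. The {\em payoff} of $i$ is
\begin{align*}
&|V_i\cap V(M)|+2\nu\bigl(G_i-V(M)\bigr) &&\text{in the model {\em with recourse}},\\
&|V_i\cap V(M)|+2\nu\bigl(G_i-V_i'\bigr) &&\text{in the model {\em without recourse}}.
\end{align*}
The first model is that of \cite{AFKP,CFP}. A mechanism is {\em strategyproof} if, in every instance, each hospital maximizes its expected payoff by reporting all its vertices. It has {\em ratio} $\rho$ on a class of instances if $\nu(G)\le\rho\,\E|M|$ on that class, under truthful reports.

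\begin{example}\label{ex}
There are three hospitals. For $j=1,2$, hospital 1 owns $a_j,b_j,c_j$, hospital 2 owns $d_j,y_j$, and hospital 3 owns $z_j$. The graph consists of the two paths
\[
y_j - z_j - a_j - b_j - c_j - d_j \qquad (j=1,2)
\]
and of the edge $b_1b_2$. Suppose that hospital 1 hides $b_1,b_2$, and that the mechanism returns $\{c_1d_1,c_2d_2\}$. With recourse, hospital 1 adds $a_1b_1$ and $a_2b_2$, and its payoff is 6. Without recourse it adds $b_1b_2$, and its payoff is 4.
\end{example}

\section{Structural properties of two-sided markets}

Call $X\subset V_i$ {\em independent} if some maximum matching of $G_i$ avoids $X$. This defines a matroid $N_i$, the dual of the matching matroid \cite{EF}. Let $r_i$ be its rank function. A set of external edges is {\em admissible} if it is a matching and covers an independent set in each hospital. To {\em complete} it is to add, in each hospital, a maximum matching of $G_i$ avoiding the covered vertices.

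Primes refer to a report $V_i'$. In particular $\nu_i'$ and $N_i'$ are computed in $G[V_i']$. Set
\[
\Delta=\nu_i-\nu_i'-\nu(G_i-V_i')\ge0 .
\]

\begin{lemma}\label{le:payoff}
Suppose that hospital $i$ reports $V_i'$, and that the mechanism returns the completion of an admissible set covering $X\subset V_i'$. Then $r_i(X)\ge|X|-2\Delta$. The payoff of $i$ equals $2\nu_i+|X|-2\Delta$ without recourse, and is at most $2\nu_i+r_i(X)$ with recourse. If $V_i'=V_i$, it equals $2\nu_i+|X|$ in both models.
\end{lemma}

\begin{proof}
A maximum matching of $G_i-X$ becomes one of $G_i$ after $\nu_i-\nu(G_i-X)$ augmentations. Each of them covers two new vertices, so
\[
r_i(X)\ge|X|-2\bigl(\nu_i-\nu(G_i-X)\bigr).
\]
The first claim follows, since $\nu(G_i-X)\ge\nu_i'+\nu(G_i-V_i')=\nu_i-\Delta$. So does the bound with recourse, since that payoff is at most $|X|+2\nu(G_i-X)$. The other claims follow from the definitions.
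\end{proof}

\paragraph{Markets and spare sets.}
A {\em market} is a bipartite graph whose left and right vertex sets are partitioned into {\em blocks} $V_i$, each carrying a matroid with rank function $r_i$. Let $r$ be the rank function of the direct sum, and define admissible sets as above. Two disjoint sets of hospitals, with the edges between them, form a market.

For a set $P$ of left blocks and a set $Q$ of right blocks, let $F(P,Q)$ be the largest size of an admissible set between $P$ and $Q$. Write $V_P$ for the union of the blocks in $P$, and $X_K$ for the set of left endpoints of $K$. For $Y\subset V_P$, define
\begin{equation}\label{eq:theta}
\theta(Y;P,Q)=\max_K r(X_K\cup Y)-F(P,Q),\qquad \Lambda(Y;P,Q)=|Y|-\theta(Y;P,Q),
\end{equation}
where $K$ ranges over the admissible sets between $P$ and $Q$. The maximum is unchanged if $X_K$ is allowed to be dependent, since one can keep only the edges at a basis of $X_K$. We have $\Lambda(Y;P,Q)=0$ exactly when some admissible $K$ of size $F(P,Q)$ avoids $Y$ and has $X_K\cup Y$ independent. Such a set $Y$ is called {\em spare}.

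The next lemma is a matroid form of Shapley's observation \cite{Sh} that agents on the same side are substitutes, and agents on opposite sides are complements.

\begin{lemma}\label{le:sub}
{\rm(a)} $\theta(\cdot\,;P,Q)$ is the rank function of a matroid. Hence $\Lambda(\cdot\,;P,Q)$ is non-negative, supermodular, and superadditive on disjoint sets.

{\rm(b)} $\Lambda(Y;P,Q)$ is non-increasing in $P$ and non-decreasing in $Q$.

{\rm(c)} $F$ is non-decreasing and submodular in each argument.
\end{lemma}

\begin{proof}
For a set $W$ of left vertices and a set $W'$ of right vertices, let $\Psi(W,W')$ be the minimum of $r(Z)+r(Z')$ over the vertex covers of the market with left part $Z\supset W$ and right part $Z'\supset W'$. If $(Z_1,Z_1')$ and $(Z_2,Z_2')$ are covers, then so are $(Z_1\cup Z_2,Z_1'\cap Z_2')$ and $(Z_1\cap Z_2,Z_1'\cup Z_2')$. As $r$ is submodular,
\begin{equation}\label{eq:uncross}
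\Psi(W_1\cup W_2,W_1'\cap W_2')+\Psi(W_1\cap W_2,W_1'\cup W_2')\le\Psi(W_1,W_1')+\Psi(W_2,W_2').
\end{equation}
Now let $W$ and $W'$ consist of the left vertices outside $V_P$ and the right vertices outside $V_Q$. Apply Edmonds' theorem to the two matroids that the endpoints induce on the edges between $P$ and $Q$, after contracting $Y$ on the left. We get
\[
\max_K r(X_K\cup Y)=\Psi(Y\cup W,W')-r(W)-r(W').
\]
Therefore
\[
F(P,Q)=\Psi(W,W')-r(W)-r(W'),\qquad\theta(Y;P,Q)=\Psi(Y\cup W,W')-\Psi(W,W').
\]
By \eqref{eq:uncross}, $\Psi$ is submodular in each argument. This gives (c), since $r$ is additive over blocks. It also shows that $\theta$ is submodular in $Y$ and non-decreasing in $P$. By \eqref{eq:theta}, $\theta$ vanishes at $\emptyset$ and has increments in $\{0,1\}$, whence (a). Finally, \eqref{eq:uncross} with $W_1=Y\cup W$, $W_2=W$ and $W_2'\subset W_1'$ shows that $\theta$ is non-increasing in $Q$.
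\end{proof}

\subsection{Serial solutions}

Consider a market with ordered sets $L$ and $R$ of left and right blocks. Let $P_i$ be the set of blocks that precede $i$ on its own side. An admissible set is a {\em serial solution} if it has exactly $u_i$ edges at each block $i$, where
\[
u_i=F(P_i+i,R)-F(P_i,R)\quad(i\in L),\qquad u_i=F(L,P_i+i)-F(L,P_i)\quad(i\in R).
\]

\begin{proposition}\label{pr:serial}
{\rm(a)} For each $i\in L$, let $Y_i\subset V_i$ satisfy $\Lambda(Y_i;P_i+i,R)=0$. Then some serial solution $K$ avoids $Y=\bigcup_iY_i$ and has $X_K\cup Y$ independent.

{\rm(b)} Replace the matroid of one block $i$ by any matroid on a subset of $V_i$. Let $X'\subset V_i$ be the set covered by a serial solution of the new market. Then $r_i(X')\le u_i$, where $r_i$ and $u_i$ refer to the original market.
\end{proposition}

\begin{proof}
(a) We first treat the left blocks, by induction. Assume that $K'$ is admissible between $P_i$ and $R$, and that at each $h\in P_i$ it has $u_h$ edges, whose endpoints avoid $Y_h$ and form an independent set with it.

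Contract $Y_i$ in the matroid of block $i$, treating its elements as loops. By hypothesis there is still an admissible set $K''$ of size $F(P_i+i,R)$ between $P_i+i$ and $R$. The Kundu--Lawler theorem gives an admissible $K$ that spans $K'$ on the left and $K''$ on the right. Thus $|K|=F(P_i+i,R)$, and $K$ has at least $u_h$ edges at each $h\in P_i$. These numbers add up to $F(P_i,R)$, so equality holds for every $h$. Hence $K$ and $K'$ span the same flat in block $h$, and the condition on $Y_h$ is preserved. This completes the induction.

In the same way we obtain an admissible set with the required numbers of edges at the right blocks. Combine the two sets by the Kundu--Lawler theorem, in the original matroids. All three sets have size $F(L,R)$. So the combined set spans the same flats as the first on the left, and the same flats as the second on the right.

(b) By symmetry, let $i\in L$. The new solution has $F(P_i,R)$ edges at $P_i$. Together with its edges at a basis of $X'$, they form an admissible set of the original market. Hence $F(P_i,R)+r_i(X')\le F(P_i+i,R)$.
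\end{proof}

\section{Incentives and efficiency}

Our mechanisms are lotteries over three components. The first gains more than half of the exchanges that are compatible with maximum internal matchings. The other two gain a few of the exchanges that require breaking an internal edge.

\subsection{The three components}

All quantities are computed from the reported graph, and all random choices are independent.

\paragraph{Component A.}
\begin{enumerate}
\item Put each hospital $i$ in $L$ or $R$ by a fair coin, and give it a uniform time $t_i\in[0,1]$. Hospitals are ordered by their times.
\item Draw $s$ uniformly in $[0,1]$. Let $P=\{i\in L: t_i<s\}$ and $S=L\setminus P$. Put each member of $S$ in $S_1$ or $S_2$ by a fair coin.
\item Give each $i\in S$ a matroid $N_i^*$ on $V_i$, in one of two ways.
\begin{itemize}
\item In the {\em full} version, its rank function is $\theta(\cdot\,;P+i,R)$.
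\item In the {\em cautious} version, its rank function is $\min(r_i,1)$ if $F(P+i,R)=F(P,R)$, and is zero otherwise.
\end{itemize}
\item Take a serial solution $K_2$ of the market $(S_1,S_2)$ with the matroids $N_i^*$. Set $Y_i=V(K_2)\cap V_i$.
\item Take a serial solution $K_1$ of the market $(L,R)$ with the matroids $N_i$, as in Proposition \ref{pr:serial}(a). Return the completion of $K_1\cup K_2$.
\end{enumerate}
In both versions $\Lambda(Y_i;P+i,R)=0$ for $i\in S$. Since $P\subset P_i$, Lemma \ref{le:sub}(b) gives $\Lambda(Y_i;P_i+i,R)=0$, so the last step is possible.

\medskip
For the next two components, a fixed rule selects a maximum matching $M_i$ of $G_i$, depending only on $G_i$. If $i$ is declared a {\em relay}, the edges of $M_i$ are called {\em relay edges}, and the other vertices of $i$ are not used.

\paragraph{Component B.}
Each hospital is a left block, a right block or a relay, with probability $1/3$ each. For each relay edge, a fair coin sends one endpoint to the left and the other to the right. On each side these endpoints form one more block, which comes first and carries the free matroid. The hospitals follow in the order of their indices. The edges of the market are the relay edges and the external edges between left and right. Return a serial solution, completed in the left and right hospitals. It covers all the endpoints of the relay edges, since their blocks come first.

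\paragraph{Component C.}
Each hospital is a relay, active or idle, with probabilities $1/2$, $1/16$ and $7/16$. Start from the matching $\bigcup_iM_i$, and treat the active hospitals in the order of their indices. For an active $i$, let $H_i$ consist of $G_i$, the relay edges still in the matching, and the edges of $G$ between $V_i$ and the endpoints of those relay edges. Switch along vertex-disjoint augmenting paths of $H_i$ so as to reach a maximum matching of $H_i$. Return the final matching.

\subsection{The results}

\begin{proposition}\label{pr:sp}
Components B and C are strategyproof in both models. The cautious version of A is strategyproof with recourse. The full version of A is strategyproof without recourse.
\end{proposition}

\begin{proof}
Fix a hospital $i$ and a report $V_i'$, and use the same random choices for both reports.

\smallskip
{\em Components B and C.} It is enough to bound the payoff of $V_i'$ with recourse by the number of vertices of $V_i$ that the mechanism covers under the truthful report.

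A relay or idle hospital has exactly the vertices of its reported internal matching covered. So it gets at most $2\nu_i$, which is its truthful count. For a left or right hospital of B, apply Lemma \ref{le:payoff} and Proposition \ref{pr:serial}(b).

For an active hospital of C, the relay edges offered to it do not depend on its report. Let $h$ be their number. Whatever it reports, the matching obtained on $V_i$ and their endpoints, recourse included, is a matching of the true $H_i$ covering these $2h$ endpoints. So it gets at most $2\nu(H_i)-2h$, which is its truthful count.

\smallskip
{\em Component A.} Let $u_i$ and $b_i$ be the numbers of edges of $K_1$ and $K_2$ at $i$. Let $X'$ and $Y'$ be the sets that $K_1$ and $K_2$ cover in $V_i$ under the report $V_i'$. Let $\ell$ be the truthful payoff minus the payoff of $V_i'$.

If $i\in S$, then $i\notin P\cup R$, so the matroids $N_h^*$ with $h\ne i$ do not depend on the report of $i$. Proposition \ref{pr:serial}(b) then gives
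\begin{equation}\label{eq:second}
b_i\ \ge\ \text{the rank of $Y'$ in the true } N_i^*.
\end{equation}
If $i\notin S$, then $b_i=0$ and $Y'=\emptyset$. For each version we shall define a function $\delta\ge0$ of two disjoint sets of hospitals other than $i$, such that
\begin{equation}\label{eq:loss}
\ell\ \ge\ \1_{\{i\in L\}}\,\delta(P_i,R)-\1_{\{i\in S\}}\,\delta(P,R).
\end{equation}
This will suffice. Indeed, with $D(t)=\E\,\delta(\{h\in L\setminus\{i\}:t_h<t\},R\setminus\{i\})$, it gives
\[
\E\,\ell\ \ge\ \frac12\int_0^1D(t)\,dt-\frac12\int_0^1(1-s)D(s)\,ds\ \ge\ 0 .
\]

In the cautious version, let $\delta(U,Q)$ be the indicator of $F'(U+i,Q)=F(U,Q)<F(U+i,Q)$. By Lemma \ref{le:payoff},
\[
\ell\ge\bigl(u_i-r_i(X')\bigr)+\bigl(b_i-r_i(Y')\bigr).
\]
The first term is non-negative by Proposition \ref{pr:serial}(b). It is at least 1 if $i\in L$ and $\delta(P_i,R)=1$, for then $X'=\emptyset$ and $u_i\ge1$. The second term is at least $-1$, and can be negative only if $Y'\neq\emptyset$. In that case $i\in S$ and $F'(P+i,R)=F(P,R)$. If moreover $\delta(P,R)=0$, then the true $N_i^*$ has rank function $\min(r_i,1)$, and the second term is non-negative by \eqref{eq:second}. This proves \eqref{eq:loss}.

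In the full version, let $\delta(U,Q)=F(U+i,Q)-F'(U+i,Q)+2\Delta$. By Lemma \ref{le:payoff}, an admissible set for $N_i'$ becomes admissible for $N_i$ after deleting at most $2\Delta$ edges, so $\delta\ge0$. The same lemma gives $\ell=\delta(P_i,L)$ if $i\in R$, and $\ell=\delta(P_i,R)+b_i-|Y'|$ if $i\in L$. Let $i\in S$. Since $Y'$ is spare in the reported market, there is a set $K$ of size $F'(P+i,R)$, admissible in that market and avoiding $Y'$, for which $X_K\cup Y'$ is independent with $N_i'$ in place of $N_i$. The true rank of this union is at least $F'(P+i,R)+|Y'|-2\Delta$. By \eqref{eq:second} and \eqref{eq:theta},
\[
b_i\ge\theta(Y';P+i,R)\ge|Y'|-\delta(P,R),
\]
and \eqref{eq:loss} follows.
\end{proof}

We turn to the size of the matching. Fix an admissible set $K^*$ of $k$ external edges. For disjoint sets $P,Q$ of hospitals, let $K^*(P,Q)$ be the set of its edges between $P$ and $Q$. Define the {\em excess}
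\[
x(P,Q)=F(P,Q)-|K^*(P,Q)|\ge0,\qquad\beta=\max_{P,Q}x(P,Q).
\]
When $\beta$ is large, few edges of $K^*$ may be available for $K_2$. The next lemma supplies other edges.

\begin{lemma}\label{le:bridge}
There is an admissible set $J$ of $\beta$ edges with the following property. Each endpoint of an edge $f\in J$ has at most one {\em anchor}, which is a hospital containing neither endpoint of $f$. Let $P,Q$ be disjoint sets of hospitals. Let $Y\subset V_P$ consist of endpoints of edges of $J$ between $P$ and $Q$, such that no vertex of $Y$ has an anchor in $Q$. Then
\[
\Lambda(Y;P,Q)\le x(P,Q).
\]
\end{lemma}

\begin{proof}
Choose $P_0,Q_0$ with $x(P_0,Q_0)=\beta$, and an admissible set $K_0$ of size $F(P_0,Q_0)$ between them. Let $M^*$ and $M^0$ be the internal edges of completions of $K^*$ and $K_0$. Let $U^*$ and $U^0$ be the sets of vertices that $M^*$ and $M^0$ miss.

Both matchings are maximum in every hospital, so each path of $M^*\triangle M^0$ joins a vertex $p\in U^0\setminus U^*$ to a vertex $\varphi(p)\in U^*\setminus U^0$. Set $\varphi(p)=p$ on $U^0\cap U^*$. Then $\varphi:U^0\to U^*$ is a bijection that preserves hospitals. Switching along some of these paths shows that
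\begin{equation}\label{eq:swap}
\text{for every } W\subset U^0,\text{ the union }(U^*\setminus\varphi(W))\cup W\text{ is disjoint and independent.}
\end{equation}

Form a multigraph on $U^*$. Its {\em old} edges are those of $K^*(P_0,Q_0)$, and its {\em new} edges are the pairs $\varphi(p)\varphi(q)$ with $pq\in K_0$. These are two matchings whose sizes differ by $\beta$. So at least $\beta$ components are alternating paths with one more new edge than old ones. Take $\beta$ of them, and cut each into maximal runs of consecutive edges that join the same two hospitals. In each path some run begins and ends with a new edge. Choose one such run and call it a {\em bridge}. The bridges are vertex-disjoint.

Consider a bridge between hospitals $i$ and $l$. It has one end in each of them. If its end in $V_i$ is covered by an edge of $K^*$, that edge does not lead to $l$, for it would then be an old edge extending the run. Choose one new edge $\varphi(p)\varphi(q)$ of the bridge, with $p\in V_i$, and put $pq$ in $J$. The anchor of $p$ is the hospital to which $K^*$ joins the end of the bridge in $V_i$, if there is one. Define the anchor of $q$ symmetrically. As $J\subset K_0$, the set $J$ is admissible.

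Now let $P,Q,Y$ be as in the statement, and let $p\in Y\cap V_i$. The old edges of the bridge of $p$ lie in $K^*(P,Q)$, and its end in $V_i$ is not covered by $K^*(P,Q)$. Switch $K^*(P,Q)$ along the even subpath from this end to $\varphi(p)$, and do so for every $p\in Y$. We obtain a matching of the same size that avoids $\varphi(Y)$. Replace each of its new edges by the corresponding edge of $K_0$. By \eqref{eq:swap}, the result is an admissible set $K$ between $P$ and $Q$ with $r(X_K\cup Y)=|K^*(P,Q)|+|Y|$. We conclude by \eqref{eq:theta}.
\end{proof}

\begin{proposition}\label{pr:gain}
In Component A we have $\E(|K_1|+|K_2|)\ge(1/2+\alpha^4/12)\,k$ in each of the following cases:
\begin{itemize}
\item[\rm(i)] the version is cautious, $|V_i|\le m$ for all $i$, and $\alpha=4^{-m}/(4m)$;
\item[\rm(ii)] the version is full and $\alpha=1/12288$.
\end{itemize}
\end{proposition}

\begin{proof}
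Write $\E|K_1|=\E F(L,R)=k/2+e$, so that $e\ge0$. Let $\E_s$ denote expectation given $s=1-\eta$, where $\eta\le1/2$. The hospitals then fall independently in $R$, $P$, $S_1$, $S_2$ with probabilities $1/2$, $s/2$, $\eta/4$, $\eta/4$. Since $F(P,R)\le F(L,R)$ and $\E_s|K^*(P,R)|=sk/2$,
\begin{equation}\label{eq:excess}
\E_s\,x(P,R)\le e+\eta k/2 .
\end{equation}
Except in one case, which is treated directly, we shall prove that
\begin{equation}\label{eq:goal}
\E_s|K_2|\ \ge\ \eta^2(\alpha k-2e-\eta k).
\end{equation}
Integrating over $\eta\in[0,\alpha]$ gives $\E|K_2|\ge\alpha^4k/12-2\alpha^3e/3$, and the proposition follows.

\smallskip
(i) Choose greedily at least $k/(2m)$ edges of $K^*$, no two of which meet the same hospital. Consider one of them, joining hospitals $i$ and $j$. Call the pair {\em quiet} if no other hospital joined to $i$ or $j$ by $K^*$ lies in $R$. This has probability at least $4^{1-m}$. With $\bar P=P\setminus\{i,j\}$ and $\bar R=R\setminus\{i,j\}$, call the pair {\em bad} if it is quiet and
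\[
F(\bar P+i+j,\bar R)>F(\bar P,\bar R).
\]
Neither event depends on the positions of $i$ and $j$.

Remove from $P$ all the bad pairs that it contains. By Lemma \ref{le:sub}(c), $F(P,R)$ drops by at least their number, whereas $K^*(P,R)$ is unchanged. So their number is at most $x(P,R)$. A pair lies in $P$ with probability at least $1/16$. Hence the expected number of bad pairs is at most $16\,\E_s\,x(P,R)$.

If a pair is quiet, is not bad, and has one member in each of $S_1,S_2$, then both ends of its edge have rank 1 in the matroids $N^*$. All these edges can be used together, so
\[
\E_s|K_2|\ge\frac{\eta^2}8\Bigl(4^{1-m}\frac k{2m}-16\,\E_s\,x(P,R)\Bigr).
\]
With \eqref{eq:excess}, this is \eqref{eq:goal}.

\smallskip
(ii) Let $J'$ be a set of edges between $S_1$ and $S_2$ that is admissible for the matroids $N_i$, and let $Z_i=V(J')\cap V_i$. Deleting at most $\Lambda(Z_i;P+i,R)$ edges at each $i$ makes it admissible for the matroids $N_i^*$. Therefore
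\begin{equation}\label{eq:delete}
|K_2|\ge|J'|-\sum_{i\in S}\Lambda(Z_i;P+i,R).
\end{equation}
Also, if $h\ge0$ depends only on the positions of the hospitals other than $i$, then
\begin{equation}\label{eq:move}
\E_s[\1_{\{i\in S_1\}}h]=\frac{\eta}{2s}\,\E_s[\1_{\{i\in P\}}h]\le\eta\,\E_s[\1_{\{i\in P\}}h].
\end{equation}

{\em Assume first that $\beta\le k/96$.} Take $J'=K^*(S_1,S_2)$, of mean size $\eta^2k/8$. For every $i\notin S_2$, let $Z_i$ be the set of vertices of $V_i$ that $K^*$ joins to $S_2$. By \eqref{eq:move} and superadditivity,
\[
\E_s\sum_{i\in S_1}\Lambda(Z_i;P+i,R)\le\eta\,\E_s\,\Lambda\Bigl(\bigcup_{i\in P}Z_i;P,R\Bigr)\le\eta\,\E_s\,x(P,R)\le\eta\beta .
\]
The second inequality comes from taking $K=K^*(P,R)$ in \eqref{eq:theta}. The same bound holds for $S_2$. Thus $\E_s|K_2|\ge\eta^2k/8-2\eta\beta$. Integrating over $\eta\in[0,1/2]$ gives
\[
\E|K_2|\ge k/192-\beta/4\ge k/384\ge\alpha^4k/12 .
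\]

{\em Assume now that $\beta>k/96$.} Take $J$ from Lemma \ref{le:bridge}. Call an edge of $J$ {\em usable} if all the anchors of its endpoints lie in $P$. Let $J'$ be the set of usable edges between $S_1$ and $S_2$. An edge has at most two anchors and $s/2\ge1/4$, so
\[
\E_s|J'|\ge\eta^2\beta/128\ge\eta^2\alpha k .
\]
Set $Q=R\cup S_2$. For $T\subset Q$, let $Z(T)$ be the set of vertices of $V_P$ that a usable edge joins to $T$. Whether an edge at $i$ is usable does not depend on the position of $i$. So Lemma \ref{le:sub}(b), then \eqref{eq:move} and superadditivity, give
\[
\E_s\sum_{i\in S_1}\Lambda(Z_i;P+i,R)\le\E_s\sum_{i\in S_1}\Lambda(Z_i;P+i,Q)\le\eta\,\E_s\,\Lambda\bigl(Z(S_2);P,Q\bigr).
\]
Given $P$ and $Q$, each member of $Q$ lies in $S_2$ independently with probability $q=\eta/(2+\eta)$. The function $T\mapsto-\Lambda(Z(T);P,Q)$ is submodular, so \eqref{eq:sample} and Lemma \ref{le:bridge} give
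\[
\E_s\,\Lambda\bigl(Z(S_2);P,Q\bigr)\le q\,\E_s\,\Lambda\bigl(Z(Q);P,Q\bigr)\le q\,\E_s\,x(P,Q).
\]
The function $x(P,\cdot)$ is submodular as well, so \eqref{eq:sample} gives $(1-q)\,\E_s\,x(P,Q)\le\E_s\,x(P,R)$. Since $q/(1-q)=\eta/2$, the sum over $S_1$ in \eqref{eq:delete} has mean at most $(\eta^2/2)\,\E_s\,x(P,R)$. The same holds for $S_2$. Now \eqref{eq:delete} and \eqref{eq:excess} yield \eqref{eq:goal}.
\end{proof}

\begin{theorem}\label{th:main}
The following hold for any number of hospitals.
\begin{itemize}
\item[\rm(i)] For every $m\ge1$, there is a mechanism that is strategyproof with recourse on all instances, and has ratio
\[
2-\frac{2^{-8m}}{640000\,m^4}
\]
on the instances in which each hospital owns at most $m$ vertices.
\item[\rm(ii)] There is a mechanism that is strategyproof without recourse, and has ratio $2-10^{-20}$ on all instances.
\end{itemize}
\end{theorem}

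\begin{proof}
Take the version of A and the value of $\alpha$ from the corresponding case of Proposition \ref{pr:gain}, and set $\gamma=\alpha^4/12$. Run B and C with probability $\gamma/4$ each, and A otherwise. This lottery is strategyproof by Proposition \ref{pr:sp}.

Let $I=\sum_i\nu_i$. Choose $\nu(G)-I$ vertex-disjoint augmenting paths for $\bigcup_iM_i$, and sort them into four types:
\begin{enumerate}
\item paths of length at most 3 with exactly one external edge;
\item paths of length 3 with two external edges and ends in distinct hospitals;
\item paths of length 3 with two external edges and ends in the same hospital;
\item paths of length at least 5.
\end{enumerate}
The list is complete, because no augmenting path lies inside one hospital. Let $k_1,\dots,k_4$ count the four types, and set $w=I-k_2-k_3$. Counting the edges of $\bigcup_iM_i$ on the paths gives $w\ge2k_4$. Write $I+g_A$, $I+g_B$, $I+g_C$ for the mean sizes of the matchings returned by the three components.

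The external edges of the paths of type 1 form an admissible set, as one sees by switching along the internal parts of these paths. So $g_A\ge(1/2+\gamma)k_1$ by Proposition \ref{pr:gain}.

In B, a path of type 2 is a path of the market, with a relay edge in the middle, with probability $\frac13\cdot\frac29\cdot\frac12$. Switching the relay edges along all such paths gives an admissible set. So $g_B\ge k_2/27$.

In C, let $g_i$ be the number of augmenting paths used by an active hospital $i$. In $H_i$, two consecutive relay edges on an augmenting path are separated by an edge of $M_i$. So $i$ removes at most $\nu_i+g_i$ relay edges, and the set $D$ of all removed relay edges satisfies
\[
\E|D|\le I/16+g_C .
\]
Let $D_i\subset D$ consist of those removed by hospitals of index less than $i$. Let $T_i$ be the set of middle edges of the paths of type 3 with ends in $V_i$. If $i$ is active, then $g_i$ is at least the number of relay edges in $T_i\setminus D_i$. The law of $D_i$ is the same whether $i$ is active or idle, and the sets $T_i$ are disjoint. Hence
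\[
g_C\ge\frac{k_3}{32}-\frac17\,\E\sum_{i\text{ idle}}|T_i\cap D_i|\ge\frac{k_3}{32}-\frac17\Bigl(\frac I{16}+g_C\Bigr),
\]
that is, $g_C\ge(7k_3-2I)/256$. Substituting $I=k_2+k_3+w$, we obtain
\[
g_B+g_C\ge\frac{k_2+k_3}{52}-\frac w{128}.
\]

We have $(1-\gamma/2)(1/2+\gamma)\ge(1+\gamma)/2$ and $\nu(G)=I+k_1+k_2+k_3+k_4$. The output $M$ of the lottery therefore satisfies
\[
\E|M|-\frac{\nu(G)}2\ \ge\ \frac{\gamma k_1}2+\frac{w-k_4}2+\frac\gamma4(g_B+g_C)\ \ge\ \frac{\gamma k_1}2+\frac w5+\frac{\gamma(k_2+k_3)}{208}.
\]
Since $\nu(G)\le k_1+2(k_2+k_3)+3w/2$, the right-hand side is at least $\gamma\nu(G)/416\ge\alpha^4\nu(G)/5000$. The ratio is thus at most $2/(1+\alpha^4/2500)\le2-\alpha^4/2500$. It remains to substitute the two values of $\alpha$.
\end{proof}

\section{Detailed study of Example \ref{ex}}\label{sec:ex}

One may ask whether the full version of A is also strategyproof with recourse, which would remove the bound on the size of the hospitals from Theorem \ref{th:main}(i). It is not.

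\begin{proposition}
Run the full version of A on the instance of Example \ref{ex}, with recourse. By hiding $b_1$ and $b_2$, hospital 1 raises its expected payoff by $1/48$.
\end{proposition}

\begin{proof}
In $N_1$ the vertices $a_j$ and $c_j$ are parallel, whereas the reported matroid is free on $\{a_1,a_2,c_1,c_2\}$. Say that hospital 1 is {\em served} if it receives an external edge. A truthful hospital that is served receives exactly two. After hiding, the covered set is $\emptyset$, $\{a_1,a_2\}$, $\{c_1,c_2\}$ or all four vertices, and in the last case the hospital adds $b_1b_2$. So under either report the payoff is 6 if the hospital is served, and 4 otherwise.

Under either report, $K_1$ fails to serve hospital 1 in exactly two cases. In the first, all three hospitals are on the same side. If that side is $R$, then $K_2$ is empty. If it is $L$, then every independent set is spare, and $K_2$ serves hospital 1 under one report exactly when it does under the other.

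In the second case, hospitals 1 and 2 are opposite to hospital 3, and $t_2<t_1$. Then $K_2$ can serve hospital 1 only if $3\in R$ and one of the hospitals 1, 2 lies in each of $S_1,S_2$. This event has probability
\[
\frac12\cdot\frac12\int_0^1\frac{\eta^2}8\,d\eta=\frac1{96}.
\]
On it $P=\emptyset$, so $d_1,d_2$ are spare, while $a_1,a_2$ are needed for $z_1,z_2$. Hence $c_1,c_2$ are spare under the false report, and neither is spare under the true one. The gain is 2 with probability $1/96$.
\end{proof}

In this example hospital 1 offers both $a_j$ and $c_j$, and decides how to use $b_j$ after seeing the outcome. The cautious version prevents this by admitting to $K_2$ only hospitals that are certain to receive nothing from $K_1$. A large hospital may meet that condition very rarely, which is why the constant in Theorem \ref{th:main}(i) depends on $m$.

\end{document}
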